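\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Universal dynamics on the carrying simplex of seasonally forced Lotka--Volterra competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamics that can occur in the competitive system $\dot x_i=x_i(b_i(t)-\sum_j a_{ij}x_j)$, $i=1,\dots,d$, when the matrix $A$ and the time average of $b$ are fixed, and only the seasonal variation of $b$ may be chosen. Suppose that $A$ is nonsingular, that the averaged system has a positive equilibrium, and that some three of the species satisfy an explicit open condition, of which rock--paper--scissors competition is an example. We prove that every orientation-preserving embedding of a $(d-1)$-dimensional disc is then approximated, up to scale and in every $C^k$ norm, by the Poincar\'e map restricted to the carrying simplex. The growth rates are trigonometric polynomials, bounded independently of the map to be realized. Thus an approximate form of Smale's realization theorem holds for a single Lotka--Volterra community, with no added species. The condition on $A$ holds for all but an exponentially small fraction of large random communities. For three species we show that it is also necessary. In particular, if $d=3$ and $\det A<0$, then under any forcing there is at most one positive periodic solution, and it is a saddle.
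\end{abstract}

\section*{Introduction}

Competing species usually live in an environment that changes with the seasons. The standard model for this is the Lotka--Volterra system
\[
\dot x_i=x_i\Bigl(b_i(t)-\sum_{j=1}^d a_{ij}x_j\Bigr),\qquad i=1,\dots,d,
\]
with constant competition coefficients $a_{ij}>0$ and periodic growth rates $b_i$. Its long-term behaviour takes place on the carrying simplex, an attracting invariant hypersurface found by Hirsch \cite{Hi88} for autonomous systems and developed for periodic ones in \cite{dMS,Smith,WJ}. Baigent and Mierczy\'nski \cite{BM} recently constructed it under Carath\'eodory conditions, and showed that the motion on it is conjugate to that of a periodic system in dimension $d-1$. These results leave open which $(d-1)$-dimensional systems actually arise.

For general competitive equations Smale \cite{Smale} showed that every smooth flow on a simplex arises, but his per-capita growth rates are built from the flow to be realized. Lotka--Volterra systems are far more rigid: for three species and constant growth rates, Zeeman \cite{Ze} sorted them into 33 classes. The realization theorems for Lotka--Volterra and replicator equations in \cite{KV,AFP} introduce auxiliary species, and choose both their number and the interaction matrix according to the target.

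Much of the work on periodic Lotka--Volterra competition concerns two species \cite{dMS,Cu,ELG}, or conditions under which one periodic solution attracts all positive ones \cite{Go,KK}. Complicated behaviour has been studied in particular forced models, such as the predator--prey model in \cite{PZ} and the rock--paper--scissors model in \cite{SZN}. Hsu and Zhao \cite{HZ} analysed the two-species model with seasonal succession. Niu, Wang and Xie \cite{NWX} classified its three-species version, obtaining convergence in the saddle classes 19--25 on the assumption that the positive periodic solution is unique.

In the present paper we fix the matrix $A$ and the mean growth rates, and ask what the seasons alone can do. We find that for a large explicit class of matrices they can do everything that the carrying simplex allows: the reduced Poincar\'e map approximates any orientation-preserving embedding of a $(d-1)$-dimensional disc (Theorem~\ref{thm:A}). Apart from $\det A\ne0$, the hypothesis on $A$ involves only three species, whatever the size of the community. For $d=3$ it is necessary as well as sufficient (Theorem~\ref{thm:B}). The proof of necessity gives uniqueness of the positive periodic solution whenever $\det A<0$, which is the case in the saddle classes. For $d\ge4$ we do not claim necessity, and in no dimension do we estimate the period needed.

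Approximating diffeomorphisms by means of Lie brackets is a familiar method in control theory \cite{AC}; see \cite{RK} for brackets of replicator fields. It requires vector fields that can be run in both directions, and competition cannot be run backwards. The main work here is to recover that reversibility on the carrying simplex. We borrow two further ideas from smooth dynamics: making homotheties out of rotations \cite{BDP,BD}, and obtaining arbitrary maps by rescaling long iterates of maps close to the identity \cite{Tu}.

\section{Notation and definitions}

$C_+$ denotes the closed first orthant of $\RR^d$ and $C_{++}$ its interior. We write $x\gg0$ for $x\in C_{++}$. The standard basis is $\ev_1,\dots,\ev_d$, and $\ev=\sum_i\ev_i$. Logarithms, exponentials and quotients of vectors are taken coordinatewise, and $\tau_c(y):=y+c$. Composition of maps is often written as a product.

`Smooth' means $C^\infty$. For smooth maps with open domains, $F_n\to F$ means that each compact subset of the domain of $F$ lies in the domain of $F_n$ for large $n$, and that all derivatives converge uniformly on it. A \emph{disc} in an $m$-dimensional vector space is the image of a closed $m$-ball under a smooth embedding.

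\begin{proposition}[Disc theorem {\cite[Thm.~8.3.1]{Hi76}}]\label{prop:disc}
Let $U\subset\RR^m$ be open and connected, and $D\subset U$ a disc. Every orientation-preserving smooth embedding $D\to U$ is the restriction of the time-one map of a compactly supported time-dependent vector field on $U$.
\end{proposition}

\begin{definition}[Closed family]
A family $\cF$ of smooth maps from open subsets of $\RR^m$ into $\RR^m$ is \emph{closed} if it contains the identity, the composition of any two members (on its natural domain), and every limit of a sequence of members.
\end{definition}

In particular, a closed family contains the restrictions of its members to open sets.

\begin{definition}[Fullness]
Let $\cF$ be closed and $U$ open. By $\cW(\cF,U)$ we denote the set of smooth vector fields on $U$ whose time-$t$ maps, on their natural domains, belong to $\cF$ for all $t\ge0$. We put $\cE(\cF,U):=\cW(\cF,U)\cap(-\cW(\cF,U))$. We say that $\cF$ is \emph{full} on $U$ if $\cW(\cF,U)$ contains every smooth vector field on $U$.
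\end{definition}

\begin{lemma}\label{lm:wedge}
Let $\cF$ be closed.
\begin{enumerate}
\item[(i)] If $g_\epsilon\in\cF$ and $(g_\epsilon-\Id)/\epsilon\to V$ on $U$ as $\epsilon\searrow0$, then $V\in\cW(\cF,U)$.
\item[(ii)] $\cW(\cF,U)$ is a closed convex cone and $\cE(\cF,U)$ is a closed Lie algebra.
\item[(iii)] If $\phi$ is a diffeomorphism of $U'$ onto an open subset of $U$, and $\phi,\phi^{-1}\in\cF$, then pullback by $\phi$ takes $\cW(\cF,U)$ into $\cW(\cF,U')$.
\item[(iv)] If $U$ is convex, $\cF$ is full on $U$ if and only if every orientation-preserving smooth embedding of a disc $D\subset U$ into $U$ is the restriction of a member of $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), convergence of Euler's method, applied to the equation together with its variational equations, shows that $g_\epsilon^{\lfloor t/\epsilon\rfloor}$ converges to the time-$t$ map of $V$. In (ii), closedness follows from continuous dependence. Sums and brackets are obtained from (i), applied to the composition of two time-$\epsilon$ maps and to the commutator of two time-$\sqrt\epsilon$ maps. Part (iii) is conjugation of flows. For the `only if' part of (iv), use Proposition~\ref{prop:disc} and approximate the vector field by one that is piecewise constant in time. For the `if' part, exhaust $U$ by discs and apply (i) to the time-$\epsilon$ maps of a given field.
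\end{proof}

\section{Lotka--Volterra systems with periodic growth rates}

We consider
\begin{equation}\label{eq:LV}
\dot x_i=x_i\bigl(b_i(t)-(Ax)_i\bigr),\qquad i=1,\dots,d,\quad x\in C_+,
\end{equation}
where $d\ge3$ and $b$ is locally integrable and $T$-periodic, with mean $r:=T^{-1}\int_0^Tb\,\mathrm dt$. The following are standing assumptions.
\begin{enumerate}
\item[H1] $a_{ij}>0$ for all $i,j$, and $a_{ii}=1$.
\item[H2] $r=Ax^*$ for some $x^*\gg0$.
\end{enumerate}
The normalization in H1 is a choice of units: it replaces $a_{ij}$ by $a_{ij}/a_{jj}$. H2 says that the averaged system has a positive equilibrium. Averaging $\dot x_i/x_i$ shows that without H2 no solution stays in a compact subset of $C_{++}$.

A \emph{cycle product} of $A$ is a number $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}$ with $k\ge2$ distinct indices. For three species there are five:
\[
p_{ij}:=a_{ij}a_{ji}\ \ (i<j),\qquad q_+:=a_{12}a_{23}a_{31},\qquad q_-:=a_{21}a_{32}a_{13}.
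\]
Our main hypothesis is
\begin{enumerate}
\item[H3] $\det A\ne0$, and some $3\times3$ principal submatrix $A_I$ has positive determinant, a cycle product less than $1$ and a cycle product greater than $1$.
\end{enumerate}
Ecologically, competition is weaker than self-limitation around one loop of the three species, and stronger around another.

\subsection{The reduced Poincar\'e map}

Let $P$ be the time-$T$ map of \eqref{eq:LV}. Since $r\gg0$, each axis carries a positive periodic solution, and $P$ has a carrying simplex $\Sigma$ \cite[Sects.~4 and 6]{BM}. We use the following properties. $\Sigma$ is compact, invariant and unordered, does not contain $0$, and attracts every nonzero point. It is the boundary, relative to $C_+$, of the set $[0,1]\cdot\Sigma$, which is a neighbourhood of $0$ in $C_+$. It contains every point whose total orbit is bounded and bounded away from $0$.

Let $A_j$ be the $j$-th column of $A$, and let
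\[
\pi_j(y):=y-y_jA_j
\]
be the projection along $A_j$ onto $H_j:=\{y:y_j=0\}$. Put $H:=H_1\cong\RR^{d-1}$. For each $u\in H$ the curve $v\mapsto\exp(u+vA_1)$ increases strictly from $0$ to infinity, so it meets $\Sigma$ in exactly one point $\psi(u)$. Thus $\pi_1\circ\log$ is a global chart on $\Sigma\cap C_{++}$, with inverse $\psi$. We call
\[
\widehat P:=\pi_1\circ\log\circ P\circ\psi\colon H\to H
\]
the \emph{reduced Poincar\'e map}.

In logarithmic coordinates the linearization along a positive periodic solution $x(t)$ is
\begin{equation}\label{eq:lin}
\dot\eta=-AX(t)\eta,
\end{equation}
with $X=\operatorname{diag}x$. The monodromy matrix $M$ satisfies $M^{-1}\ge\Id+A\int X\,\mathrm dt$ entrywise. By the Perron--Frobenius theorem $M$ has a simple eigenvalue $\mu_d\in(0,1)$ of smallest modulus, with positive left and right eigenvectors. The other eigenvalues $\mu_1,\dots,\mu_{d-1}$ are the \emph{tangential multipliers}. If $\psi$ is $C^1$ near a fixed point of $\widehat P$, they are the eigenvalues of $\DD\widehat P$ there, because the tangent plane of the unordered set $\Sigma$ is invariant and contains no vector $\gg0$.

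\subsection{Main results}

\begin{definition}[Universality]
Let $U$ be an open ball in $H$ centred at $0$, or $U=H$. The pair $(A,r)$ is \emph{universal on $U$} if there is a constant $K$ with the following property. Given a disc $D\subset U$, an orientation-preserving smooth embedding $F\colon D\to U$, an integer $k\ge1$ and $\epsilon>0$, for every sufficiently large $T$ there are a trigonometric polynomial $b$ of period $T$ and mean $r$, with $|b_i(t)|\le K$, and a point $u_0\in H$, such that $\psi$ is $C^k$ on $u_0+D$ and
\[
\|\tau_{-u_0}\circ\widehat P\circ\tau_{u_0}-F\|_{C^k(D)}<\epsilon .
\]
The pair is \emph{universal} if this holds for some $U$ and some numbering of the species.
\end{definition}

\begin{theorem}\label{thm:A}
Assume H1--H3. Then $(A,r)$ is universal. If $a_{ij}a_{ji}<1$ for some $i,j\in I$, it is universal on the whole of $H$.
\end{theorem}

\begin{theorem}\label{thm:B}
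Let $d=3$ and assume H1 and H2. Then $(A,r)$ is universal if and only if H3 holds. More precisely, the following hold for every $b$ and for periodic solutions whose period is any multiple of $T$.
\begin{enumerate}
\item[(i)] If $\det A<0$, there is at most one positive periodic solution, and its tangential multipliers satisfy $0<\mu_2<1<\mu_1$.
\item[(ii)] If $\det A=0$, every positive periodic solution has $1$ as a tangential multiplier.
\item[(iii)] If all cycle products are $\le1$ [$\ge1$], every positive periodic solution has $\mu_1\mu_2\le1$ [$\ge1$].
\end{enumerate}
\end{theorem}

Any embedding of a disc is conjugate by a homothety to one inside $U$. So the structural stability of hyperbolic sets gives the following.

\begin{corollary}
Assume H1--H3. Let $Y$ be a compact hyperbolic invariant set, interior to a $(d-1)$-dimensional disc, of an orientation-preserving embedding $F$ of that disc into $\RR^{d-1}$. For some forcing with mean $r$, the map $P|_\Sigma$ has an invariant set on which it is conjugate to $F|_Y$, and this set is an attractor of $P|_\Sigma$ if $Y$ is an attractor of $F$.
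\end{corollary}

Already for $d=3$ one obtains horseshoes, Plykin attractors, and any finite number of attracting periodic orbits with prescribed periods. An example is the May--Leonard matrix \cite{ML}, with $a_{12}=a_{23}=a_{31}=\alpha$ and $a_{21}=a_{32}=a_{13}=\beta$. It satisfies H3 whenever $0<\beta<1<\alpha$, since $\det A=1+\alpha^3+\beta^3-3\alpha\beta>0$. This includes the range $\alpha+\beta<2$, where the averaged system is globally stable.

\begin{corollary}
Let the entries of $A$, before normalization, be independent with a common density on $(0,\infty)$ that is positive on some interval. There is $\vartheta<1$ such that, with probability at least $1-\vartheta^{\lfloor d/3\rfloor}$, the pair $(A,r)$ is universal for every $r$ satisfying H2.
\end{corollary}
\begin{proof}
Almost surely $\det A\ne0$. The condition on $A_I$ is open, and holds for all positive multiples of May--Leonard matrices with $\beta<1<\alpha$ close to $1$. So it has positive probability, and disjoint triples are independent.
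\end{proof}

\section{Limits of Poincar\'e maps}

On $\RR^d$ consider the vector fields $V_j(y):=-(e^{y_j}-1)A_j$. The time-$t$ map of $V_j$ is
\begin{equation}\label{eq:sigma}
\sigma_{j,\theta}(y):=y-\log(1-\theta+\theta e^{y_j})\,A_j,\qquad\theta=1-e^{-t}.
\end{equation}
We allow $0\le\theta\le1$, so that $\sigma_{j,1}=\pi_j$. The map $\sigma_{j,\theta}$ will describe a season in which only species $j$ is common, and a translation a season in which all species are rare.

Let $\cS$ be the semigroup generated by the translations and the maps $\sigma_{j,\theta}$. Let $\cG$ be the set of all limits, on open subsets of $H$, of maps $\pi_1s|_H$ with $s\in\cS$. It is a closed family containing the translations of $H$. In this section we reduce Theorem~\ref{thm:A} to the fullness of $\cG$.

\begin{lemma}\label{lm:det}
$\det(\pi_1\pi_{i_k}\cdots\pi_{i_1}|_H)=a_{1i_1}a_{i_1i_2}\cdots a_{i_k1}$ for any indices $i_1,\dots,i_k$.
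\end{lemma}
\begin{proof}
Give $H_i$ the volume form $\omega_i:=\det(A_i,\cdot,\dots,\cdot)$. The pullback of $\omega_j$ by $\pi_j\colon H_i\to H_j$ is $\det(A_j,\cdot,\dots,\cdot)$. This equals $a_{ij}\omega_i$, because $A_j-a_{ij}A_i\in H_i$.
\end{proof}

\begin{lemma}\label{lm:realize}
Assume $\det A\ne0$. There is $K=K(A,r)$ with the following property. For each $s\in\cS$ one can choose, for all large $T$, a trigonometric polynomial $b$ of period $T$ and mean $r$, with $|b_i|\le K$, so that
\[
Q_T(y):=\log P\bigl(\exp(y-\sqrt T\,\ev)\bigr)+\sqrt T\,\ev
\]
converges to $s\,\pi_d\cdots\pi_2\pi_1$ as $T\to\infty$.
\end{lemma}
\begin{proof}
By a diagonal argument we may assume that all parameters $\theta$ occurring in $s$ lie in $(0,1)$. By \eqref{eq:sigma}, $\sigma_{j,\theta}\tau_c=\tau_{c'}\sigma_{j,\theta'}$ for suitable $c'$ and $\theta'\in(0,1)$. Hence we can write
\[
s=\tau_c\,\sigma_{j_\nu,\theta_\nu}\cdots\sigma_{j_1,\theta_1}.
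\]

We construct a path $\xi\colon[0,T]\to C_{++}$ starting from the resting level $e^{-\sqrt T}\ev$. Put $\bar\xi:=2\|x^*\|_1$. In a \emph{pulse} in coordinate $j$, the function $\log\xi_j$ rises with slope $1$ to a height at most $\log\bar\xi$, stays constant for a while if it has reached $\log\bar\xi$, and returns with slope $-1$. The other coordinates remain at rest. The \emph{mass} of the pulse is the integral of $\xi_j$ over it. A pulse can have any mass $m>0$, and it lasts at most $m/\bar\xi+O(\sqrt T)$.

The path consists first of pulses in coordinates $1,\dots,d$ with masses $m_1,\dots,m_d$. These are followed by pulses in coordinates $j_1,\dots,j_\nu$ with masses $-\log(1-\theta_1),\dots,-\log(1-\theta_\nu)$. The path then rests, except that in the last $\|c\|$ units of time $\log\xi$ moves linearly through the vector $c$.

The integral $\int_0^T\xi_j$ equals $m_j+O(1)$, depends continuously on $m_j$, and does not depend on the other $m_i$. So we can choose $m_j=Tx_j^*+O(1)$ such that
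\[
\int_0^T\xi\,\mathrm dt=Tx^*-A^{-1}c .
\]
The pulses then occupy a time at most $T/2+O(\sqrt T)$, so they fit into $[0,T]$.

Define $b:=\dot\xi/\xi+A\xi$ on $[0,T)$, and extend it periodically. Then $\int_0^Tb=c+A(Tx^*-A^{-1}c)=Tr$, and $|b_i|\le K:=1+\bar\xi\max_i\sum_ja_{ij}$. For a positive solution $x$ of \eqref{eq:LV}, the function $\eta:=\log x-\log\xi$ satisfies
\begin{equation}\label{eq:eta}
\dot\eta=\sum_j\xi_j(t)V_j(\eta),
\end{equation}
and $Q_T$ is the time-$T$ map of \eqref{eq:eta} followed by $\tau_c$.

Replace each $\xi_j$ by $0$ outside its own pulses, and let $\Phi(t,t')$ be the evolution operator of the resulting equation. Since $m_j\to\infty$, we have $\tau_c\Phi(T,0)\to s\,\pi_d\cdots\pi_1$. For $t\ge t'$, the map $\Phi(t,t')$ is a composition of at most $d+\nu$ maps \eqref{eq:sigma}. So it and each of its derivatives are bounded on compact sets, uniformly in $t$, $t'$ and $T$. The discarded coefficients $\epsilon_j(t)$ have $L^1$-norm $O(Te^{-\sqrt T})$. By the nonlinear variation of constants formula \cite[Sect.~I.14]{HNW},
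\[
\eta(t)=\Phi(t,0)(\eta(0))+\sum_j\int_0^t\epsilon_j(t')\,\DD\Phi(t,t')(\eta(t'))\,V_j(\eta(t'))\,\mathrm dt' .
\]
Gronwall's inequality, applied to this equation and its derivatives with respect to $\eta(0)$, shows that the integral term tends to $0$ with all derivatives, uniformly for $\eta(0)$ in compact sets. Hence $Q_T$ has the stated limit.

Finally, replace $b$ by a Fej\'er mean of high order. This preserves the mean and the bound $K$. For fixed $T$ it changes $b$ arbitrarily little in $L^1$, and hence changes $Q_T$ arbitrarily little.
\end{proof}

\begin{proposition}\label{prop:reduction}
Assume $\det A\ne0$. If $\cG$ is full on a convex open neighbourhood $\Omega$ of $0$ in $H$, then $(A,r)$ is universal. If $\Omega=H$, it is universal on $H$.
\end{proposition}
\begin{proof}
Put $L:=\pi_1\pi_d\cdots\pi_2|_H$. By Lemma~\ref{lm:det}, $\det L>0$. Let $U$ be a ball centred at $0$ with $U\cup LU\subset\Omega$, or $U=H$ if $\Omega=H$.

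Given $F\colon D\to U$, choose closed balls $D_1,D_2\subset U$ centred at $0$, with $D\cup F(D)\subset\operatorname{int}D_1$ and $D_1\subset\operatorname{int}D_2$. Extend $F$ by Proposition~\ref{prop:disc} to a diffeomorphism supported in $\operatorname{int}D_1$. Compose it with a radial diffeomorphism of $U$ that fixes $D_1$ pointwise and moves $\partial D_2$ outwards. We may thus assume that $F$ is a diffeomorphism of $U$ with $D_2\subset\operatorname{int}F(D_2)$.

By Lemma~\ref{lm:wedge}(iv), the map $FL^{-1}$, defined on $LU$, belongs to $\cG$. So $FL^{-1}\pi_1$ is a limit of members of $\cS$. Since $\pi_1\pi_d\cdots\pi_1=L\pi_1$, Lemma~\ref{lm:realize} gives the following. For any $\delta>0$ and all large $T$ we can choose $b$ so that $Q_T$ is $\delta$-close to $F\pi_1$ in $C^{k+1}$ on
\[
B:=\{u+vA_1:u\in D_2,\ |v|\le1\}.
\]

Write $Q_T(u+vA_1)=f(u,v)+g(u,v)A_1$ with $f\in H$. Let $\gamma\colon D_2\to\RR$ have $C^{k+1}$-norm at most $1$. Then $f_\gamma:=f(\cdot,\gamma(\cdot))$ is $O(\delta)$-close to $F$, and $g_\gamma:=g(\cdot,\gamma(\cdot))$ is $O(\delta)$-close to $0$, in $C^{k+1}$ and uniformly in $\gamma$. For small $\delta$, therefore, $f_\gamma$ is an embedding whose image contains $D_2$, and $g_\gamma\circ f_\gamma^{-1}|_{D_2}$ again has $C^{k+1}$-norm at most $1$.

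Iterate this transformation, starting from $\gamma_0=0$. Each point on the graph of $\gamma_n$ has $n$ successive preimages under $Q_T$ in $B$. A subsequence of $(\gamma_n)$ converges in $C^k$ to some $\gamma$, and by compactness each point on the graph of $\gamma$ has a whole backward orbit in $B$. The corresponding total $P$-orbit is bounded and bounded away from $0$, so it lies in $\Sigma$. With $u_0:=-\sqrt T\,\pi_1\ev$ we conclude that $\psi$ is $C^k$ on $u_0+D_2$, and that $\tau_{-u_0}\widehat P\tau_{u_0}=f_\gamma$ on $D_2$. This map is $O(\delta)$-close to $F$ in $C^k$.
\end{proof}

\section{Fullness for three species}\label{sec:three}

Throughout this section $d=3$ and H3 holds. We number the species so that $p_{12}<1$ if some $p_{ij}<1$, and so that also $p_{13}>1$ if the $p_{ij}$ take values on both sides of $1$. The coordinates on $H$ are $(y_2,y_3)$.

Let $\hat A$ be the $2\times2$ matrix with entries $\hat a_{kl}:=a_{kl}-a_{k1}a_{1l}$, $k,l\in\{2,3\}$. Its columns are $\hat A_k=\pi_1A_k$. We have $\hat a_{kk}=1-p_{1k}$ and $\det\hat A=\det A>0$, and also
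\begin{equation}\label{eq:pq}
q_+q_-=p_{12}p_{13}p_{23},\qquad p_{12}p_{13}\,\hat a_{23}\hat a_{32}=(q_+-p_{12}p_{13})(q_--p_{12}p_{13}).
\end{equation}
The maps
\[
g_{k,\theta}(y):=\pi_1\sigma_{k,\theta}(y)=y-\log(1-\theta+\theta e^{y_k})\hat A_k,\qquad k=2,3,
\]
belong to $\cG$. They are orientation-preserving diffeomorphisms of $H$, since the derivative of the $k$-th coordinate with respect to $y_k$ lies between $1$ and $p_{1k}$.

Let $\cA$ be the set of members of $\cG$ that are real-analytic near $0$, fix $0$ and have positive Jacobian there. Put $\cL:=\{\DD g(0):g\in\cA\}$, a subsemigroup of the group $GL^+(H)$ of linear maps with positive determinant.

\subsection{Linear parts}

\begin{lemma}\label{lm:rot}
$\hat AX$ has non-real eigenvalues for some positive diagonal $X$.
\end{lemma}
\begin{proof}
We first show that $\hat a_{23}\hat a_{32}<0$. If $p_{12}<1<p_{13}$, then $\hat a_{23}\hat a_{32}<\hat a_{22}\hat a_{33}<0$. If all $p_{ij}\le1$, then $\max q_\pm>1$ by H3, so $\min q_\pm<p_{12}p_{13}<\max q_\pm$ and \eqref{eq:pq} applies. If all $p_{ij}\ge1$, then $\min q_\pm<1$ and the same inequalities follow.

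Consequently
\[
\inf_{x_2,x_3>0}\frac{(\hat a_{22}x_2+\hat a_{33}x_3)^2}{4x_2x_3}=\max\{\hat a_{22}\hat a_{33},0\}<\det\hat A .
\]
So the characteristic polynomial of $\hat AX$ has negative discriminant for some $X$.
\end{proof}

Let $W$ be a product of factors $\pi_2$ and $\pi_3$. By Lemma~\ref{lm:det}, the determinant of $\pi_1W|_H$ can be $p_{12}$, $p_{13}$, $q_\pm$, or $p_{12}p_{23}^n$ for any $n$. By H3 it takes values on both sides of $1$. Building up such a product one factor at a time, we find $W$ and $k$ for which the maps
\[
\chi_\theta:=\pi_1\sigma_{k,\theta}W|_H
\]
satisfy $\det\chi_0\ne\det\chi_1$. Here $\chi_0$ and $\chi_1$ are linear and differ by a map of rank one. With the nonzero linear form $\varphi(y):=(Wy)_k$ and $\vartheta:=\theta e^{\varphi(y)}/(1-\theta+\theta e^{\varphi(y)})$, we have
\begin{equation}\label{eq:chi}
\begin{aligned}
\DD\chi_\theta(y)&=(1-\vartheta)\chi_0+\vartheta\chi_1,\\
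\det\DD\chi_\theta(y)&=(1-\vartheta)\det\chi_0+\vartheta\det\chi_1 .
\end{aligned}
\end{equation}
In particular $\chi_\theta\in\cA$.

\begin{lemma}\label{lm:GL}
$\cL=GL^+(H)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lm:wedge}(i), applied to $g_{k,\theta}$, gives $-(e^{y_k}-1)\hat A_k\in\cW(\cG,H)$. Hence $\cL$ contains the semigroup $\cL_0$ generated by the matrices $\exp(-\hat AX)$, with $X\ge0$ diagonal.

By Lemma~\ref{lm:rot} there is an inner product on $H$ in which one of the matrices $\hat AX$ is a scalar plus a nonzero skew map. So there is $\kappa_0>1$ such that
\begin{equation}\label{eq:rot}
\text{for each rotation $R$ there is $\kappa\in[\kappa_0^{-1},\kappa_0]$ with $\kappa R\in\cL_0$.}
\end{equation}
The matrix $\hat A_2\ev_2^\top$ has rank one, so the ratio of the singular values of $\exp(-t\hat A_2\ev_2^\top)$, $t\ge0$, takes every value in $[1,\infty)$. By the singular value decomposition, each element of $GL^+(H)$ has a positive multiple in $\cL_0$. It remains to show that $\Lambda:=\{\lambda>0:\lambda\Id\in\cL\}$ is all of $(0,\infty)$.

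Let $M\in\cL$. In dimension two, $M^n$ and $(\det M)^nM^{-n}$ have the same singular values. Hence $M^nR_1M^nR_2=(\det M)^n\Id$ for some rotations $R_1,R_2$ depending on $n$. By \eqref{eq:rot}, $\Lambda$ contains a number within a factor $\kappa_0^2$ of $(\det M)^n$. Since $\cL$ has determinants on both sides of $1$, $\Lambda$ has elements on both sides of $1$.

Next, $\cL$ has nonempty interior. Indeed, let $G_0$ be the connected Lie group generated by $\cL_0$. By Krener's accessibility theorem \cite{Kr}, a semigroup generated by one-parameter semigroups has nonempty interior in the Lie group that they generate. The Lie algebra of $G_0$ maps onto $\mathfrak{gl}_2$ modulo scalars, so it contains $\mathfrak{sl}_2$. Thus $G_0$ is $GL^+(H)$ or $SL(H)$. In the first case the claim is proved. In the second, multiply $\cL_0$ by the matrices $\DD\chi_\theta(0)$, whose determinants fill an interval.

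Multiplying an interior point of $\cL$ by a positive multiple of its inverse that lies in $\cL$, we see that $\Lambda$ contains an interval. An additive semigroup of real numbers that contains an interval and elements of both signs is $\RR$. Apply this to $\log\Lambda$.
\end{proof}

\subsection{Fullness at small scales}

Let $\cG^0$ be the set of maps $F$ for which there are $g_\rho\in\cG$, $\rho>0$, with $\rho^{-1}g_\rho(\rho\,\cdot)\to F$ as $\rho\to0$. This is again a closed family.

\begin{lemma}\label{lm:small}
$\cG^0$ is full on $H$.
\end{lemma}
\begin{proof}
Write $\cE:=\cE(\cG^0,H)$. The family $\cG^0$ contains the translations and $\cL=GL^+(H)$. So $\cE$ contains all affine fields and is invariant under $GL^+(H)$. Let $\mathcal Q$ be the space of homogeneous quadratic fields in $\cE$.

Suppose $g\in\cA$ and $g(y)=y+q(y)+O(\|y\|^3)$, with $q$ quadratic. Then $\rho^{-1}g(\rho y)=y+\rho q(y)+O(\rho^2)$, so $\rho^{-1}g^{\lfloor t/\rho\rfloor}(\rho\,\cdot)$ converges to the time-$t$ map of $q$. Thus $q\in\cW(\cG^0,H)$. Pullback by $-\Id\in GL^+(H)$ turns $q$ into $-q$, so $q\in\mathcal Q$.

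Now let $g_1,g_2\in\cA$ have the same linear part $M$, and quadratic parts $q_1,q_2$. Composing both on the left with one member of $\cA$ having linear part $M^{-1}$, and subtracting, we obtain
\begin{equation}\label{eq:diff}
M^{-1}(q_1-q_2)\in\mathcal Q .
\end{equation}

We apply this to $g_{2,\theta}\circ g_{2,\theta}$ and $g_{2,\theta'}$, where $\theta>0$ is small and $\theta':=\theta(2-\hat a_{22}\theta)$. Both have linear part $\Id-\theta'\hat A_2\ev_2^\top$. Their quadratic parts are $-\frac12y_2^2\hat A_2$ multiplied, respectively, by
\[
\theta'(1-\theta)(1-\hat a_{22}\theta)\qquad\text{and}\qquad\theta'(1-\theta').
\]
These numbers differ by $\theta\theta'p_{12}\ne0$, and $\hat A_2$ is an eigenvector of the common linear part. Hence $y_2^2\hat A_2\in\mathcal Q$.

We claim that $\mathcal Q$ also contains a field with nonzero divergence. Suppose not. For $g\in\cA$ let $J(g)$ be the differential at $0$ of $\log\det\DD g$. Then
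\[
J(g_1g_2)=J(g_2)+J(g_1)\DD g_2(0).
\]
If $g$ has linear part $M$ and quadratic part $q$, then $J(g)=\operatorname{div}(M^{-1}q)$. So by \eqref{eq:diff}, $J(g)$ depends only on $\DD g(0)$. Choose $\iota\in\cA$ with $\DD\iota(0)=-\Id$. From $J(g\iota)=J(\iota g)$ we get
\[
2J(g)=J(\iota)\bigl(\Id-\DD g(0)\bigr).
\]
By the first line of \eqref{eq:chi}, $J(\chi_\theta)$ is then an affine function of $\theta$. It vanishes at $\theta=0$ and $\theta=1$, since $\chi_0$ and $\chi_1$ are linear, so it vanishes identically. But by the second line of \eqref{eq:chi}, $J(\chi_{1/2})$ is a nonzero multiple of $\varphi$. This proves the claim.

For $n\ge1$, the homogeneous vector fields of degree $n$ on the plane are the direct sum of two inequivalent irreducible $SL_2$-modules. One consists of the divergence-free fields, and the other of the radial fields $f(y)y$ with $f$ scalar. So an invariant subspace containing a non-radial field and a field with nonzero divergence is the whole space. Hence $\cE$ contains all quadratic fields. Since
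\[
[\,y_2^2\partial_2,\ y_2^{n}y_3\partial_3\,]=n\,y_2^{n+1}y_3\partial_3,
\]
it contains $y_2^ny_3\partial_3$ for all $n\ge1$. These fields are non-radial and have nonzero divergence. So $\cE$ contains all polynomial fields, and being closed it contains all smooth ones.
\end{proof}

\subsection{Fullness at a fixed scale}

\begin{proposition}\label{prop:three}
$\cG$ is full on some open ball $N\subset H$ centred at $0$. If $p_{12}<1$, it is full on $H$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:GL} there are $g_-,g_+\in\cA$ with linear parts $\frac12\Id$ and $2\,\Id$. By Poincar\'e's linearization theorem \cite[Ch.~5]{Ar} there are analytic local diffeomorphisms $h_\pm$, tangent to the identity at $0$, with $h_\pm g_\pm=2^{\pm1}h_\pm$. Let $N$ be a small ball on which these conjugacies hold.

Let $F$ be an orientation-preserving embedding into $N$ of a disc in $N$, extended to a slightly larger disc. By Lemma~\ref{lm:small} there are $G_n\in\cG$ with $2^nG_n(2^{-n}\,\cdot)\to h_+Fh_-^{-1}$. In the identity
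\[
g_+^nG_ng_-^n=h_+^{-1}\circ(2^nh_+2^{-n})\circ(2^nG_n2^{-n})\circ(2^nh_-^{-1}2^{-n})\circ h_-
\]
the first and third bracketed maps tend to the identity. So $g_+^nG_ng_-^n\to F$, and $\cG$ is full on $N$ by Lemma~\ref{lm:wedge}(iv).

Now let $p_{12}<1$. We show that for each compact $Y\subset H$ there are orientation-preserving diffeomorphisms $g',g''$ of $H$, belonging to $\cG$, with
\[
g'(Y)\subset N\qquad\text{and}\qquad Y\subset g''(N).
\]
This suffices. Given $F\colon D\to H$, take $Y=D\cup F(D)$ and write $F=g''\circ(g''^{-1}Fg'^{-1})\circ g'$; the middle factor embeds a disc in $N$ into $N$.

The linear map $g_{2,1}$ has eigenvalues $1$ and $p_{12}<1$. Its powers converge to the projection $\Pi$ along $\hat A_2$ onto the line $\{y_2=0\}$. On that line, the iterates of $\Pi g_{3,\theta}$ approximate, as $\theta\to0$, the flow of
\[
\dot y_3=-\frac{\det\hat A}{\hat a_{22}}\,(e^{y_3}-1),
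\]
for which $0$ attracts bounded sets. So the constant map $0$ is a locally uniform limit of compositions of maps $g_{k,\theta}$. This gives $g'$.

If $p_{13}>1$, the same argument applies to the inverse maps, with the indices $2$ and $3$ interchanged. The powers of $g_{3,1}^{-1}$ converge to a projection onto $\{y_3=0\}$. The resulting equation is $\dot y_2=(\det\hat A/\hat a_{33})(e^{y_2}-1)$, and $\hat a_{33}<0$. This gives $g''$.

Otherwise all $p_{ij}\le1$. Let $M$ be whichever of $\pi_1\pi_3\pi_2|_H$ and $\pi_1\pi_2\pi_3|_H$ has determinant $\max q_\pm>1$. For the first of these,
\[
y-\pi_1\pi_3\pi_2y=y_2A_2+(\pi_2y)_3A_3+(\pi_3\pi_2y)_1A_1\qquad(y\in\RR^3),
\]
and the coefficients depend on $y$ unitriangularly in the order $2,3,1$. The second is analogous. As the product of projections has range $H$, it follows that
\[
\det(\Id-M)=\det A=1-p_{12}-p_{13}-p_{23}+q_++q_->0 .
\]
Therefore $\operatorname{tr}M=p_{12}+p_{13}+p_{23}-\min q_\pm$, which is positive by \eqref{eq:pq}. The characteristic polynomial of $M$ is thus positive at $\pm1$, and the product of its roots exceeds $1$. So both roots lie outside the unit circle, and a high power of $M$ serves as $g''$.
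\end{proof}

\section{Fullness for any number of species}

Assume H3, with $I=\{1,2,3\}$ numbered as in Section~\ref{sec:three}, and let $d\ge4$. Put
\[
E:=\operatorname{span}\{A_1,A_2,A_3\},\qquad Z:=\{y:y_1=y_2=y_3=0\}.
\]
Since $\det A_I\ne0$, we have $\RR^d=E\oplus Z$. We write points and vectors of $H=(E\cap H)\oplus Z$ as $(z,\zeta)$, where $z=(y_2,y_3)$ and $\zeta=(\zeta_4,\dots,\zeta_d)$ is the $Z$-component. A vector field of the form $(f(z,\zeta),0)$ is called \emph{vertical}.

For $j\in I$, the map $\sigma_{j,\theta}$ preserves the $Z$-component and acts on the $E$-component as the corresponding map for $A_I$. Let $N$ be given by Proposition~\ref{prop:three} for $A_I$, with $N=\RR^2$ if $p_{12}<1$. Then $\cG$ contains $F\times\Id_Z$ for every orientation-preserving embedding $F$ into $N$ of a convex open subset of $N$. Also $\cE(\cG,N\times Z)$ contains all fields $(f(z),0)$.

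For $j\in I$, the map $L_j:=\pi_1\pi_j|_H$ has the form $\ell_j\times\Id_Z$ with $\det\ell_j>0$, and $L_1=\Id$. Choose a ball $N'$ centred at $0$ with $\ell_jN'\subset N$ for all $j\in I$; if $N=\RR^2$ take $N'=\RR^2$.

\begin{lemma}\label{lm:Wn}
For each $n\ge4$, $\cW(\cG,N'\times Z)$ contains a field
\[
W_n=-e^{\alpha_n\cdot z+\zeta_n}(v_n,\tilde v_n),
\]
where $\alpha_n,v_n\in\RR^2$ are nonzero and $\tilde v_4,\dots,\tilde v_d$ is a basis of $Z$.
\end{lemma}
\begin{proof}
Let $j\in I$. The restriction of $L_j^{-1}$ to $\ell_jN'\times Z$ belongs to $\cG$. Apply Lemma~\ref{lm:wedge}(i) to $L_j^{-1}\pi_1\pi_j\sigma_{n,\theta}\pi_j|_H$, and add a constant field. This gives
\[
-e^{(\pi_jy)_n}\,L_j^{-1}\pi_1\pi_jA_n\in\cW(\cG,N'\times Z).
\]
This field has the stated form, with $\tilde v_n$ the $Z$-component of $A_n$. These components form a basis because $\det A\ne0$. It remains to choose $j$ so that $\alpha_n$ and $v_n$ are nonzero.

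The projection $\pi_j$ maps $E\cap H$ onto $E\cap H_j$. So $\alpha_n=0$ only if the linear form $y_n|_E$ is a multiple of $y_j|_E$. This form is nonzero, since $a_{n1}>0$, so at most one $j\in I$ is excluded. Similarly, $\pi_1$ is injective on $H_j$, so $v_n=0$ only if the $E$-component of $A_n$ is a multiple of $A_j$. That component is nonzero, since $a_{1n}>0$, so again at most one $j$ is excluded. At least one of the three choices remains.
\end{proof}

\begin{proposition}\label{prop:all}
$\cG$ is full on a convex open neighbourhood $\Omega$ of $0$ in $H$. If $p_{12}<1$, it is full on $H$.
\end{proposition}
\begin{proof}
We first obtain the vertical fields. Write $\cE:=\cE(\cG,N'\times Z)$. For $0<|\lambda|<1$ the map $(z,\zeta)\mapsto(\lambda z,\zeta)$ on $N'\times Z$ belongs to $\cG$, together with its inverse; note that $z\mapsto\lambda z$ preserves the orientation of the plane for either sign of $\lambda$. The pullback of $W_n$ by this map is
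\[
-e^{\lambda\alpha_n\cdot z+\zeta_n}(\lambda^{-1}v_n,\tilde v_n).
\]
Multiplying by $|\lambda|$ and letting $\lambda\to0$ from either side, we find that $(e^{\zeta_n}v_n,0)\in\cE$. For a function $\phi(\zeta)$ and a polynomial field $f(z)$,
\[
\bigl[(e^{\zeta_n}v_n,0),(\phi f,0)\bigr]=(e^{\zeta_n}\phi\,\partial_{v_n}f,0),
\]
and every polynomial field has the form $\partial_{v_n}f$. By induction $\cE$ contains every vertical field that is polynomial in $z$ and $e^{\zeta_4},\dots,e^{\zeta_d}$. Being closed, it contains all vertical fields.

Choose $\beta_n\in\RR^2$ with $\alpha_n\cdot\beta_n=1$. Let $\Omega:=N'\times\{\|\zeta\|<\delta\}$, where each $\delta\|\beta_n\|$ is less than half the radius of $N'$. If $N'=\RR^2$, let $\Omega:=H$. For $0<|\lambda|<\frac12$ consider on $\Omega$ the map
\[
(z,\zeta)\mapsto(\lambda z-\zeta_n\beta_n,\ \zeta).
\]
It is the previous scaling followed by the time-one map of a vertical field, along trajectories that stay in $N'\times Z$. So it and its inverse belong to $\cG$. The pullback of $W_n$ by it is $(0,-e^{\lambda\alpha_n\cdot z}\tilde v_n)$ plus a vertical field. Subtract the vertical field, add the constant field $(0,\tilde v_n)$, divide by $|\lambda|$, and let $\lambda\to0$ from either side. This gives
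\[
(0,(\alpha_n\cdot z)\tilde v_n)\in\cE(\cG,\Omega).
\]
For any smooth function $f(z,\zeta)$, the bracket of the vertical field $(f\beta_n,0)$ with this field is $(0,f\tilde v_n)$ plus a vertical field. Since the $\tilde v_n$ span $Z$, every smooth field on $\Omega$ belongs to $\cE(\cG,\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Proposition~\ref{prop:reduction} with Proposition~\ref{prop:three} if $d=3$, and with Proposition~\ref{prop:all} if $d\ge4$.
\end{proof}

\section{Obstructions to universality for three species}

In this section $d=3$. We consider \eqref{eq:lin} for an arbitrary periodic, measurable, diagonal $X(t)$ whose diagonal entries lie between two positive constants.

\subsection{Negative determinant}

\begin{proposition}\label{prop:saddle}
If $\det A<0$, then \eqref{eq:lin} has no nonzero solution with the period of $X$.
\end{proposition}
\begin{proof}
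Suppose that $\eta$ is such a solution. At each time it has a positive and a negative coordinate. Otherwise $\eta$ or $-\eta$ would be nonnegative at some time, and would then increase strictly in backward time. The function $w:=A^{-1}\eta$ satisfies
\[
\dot w=-X(t)Aw .
\]
The adjoint equation $\dot n=XA^\top n$ also has a nonzero periodic solution, and $n(-t)$ solves an equation of the same form with $A^\top$ in place of $A$. We are therefore free to transpose $A$.

\emph{Reduction to the plane.} Let $A'$ be a matrix satisfying H1, and put
\[
\lambda_k(t):=(A'w(t))_k/a'_{k1},\qquad k=1,2,3 .
\]
If $A'=A$, the largest of these three numbers is positive and the smallest is negative. By periodicity they are so by a uniform margin. Hence for all $A'$ close to $A$ the following rule holds.
\begin{enumerate}
\item[(R)] If $\lambda_k(t)$ is the largest [smallest] of the three numbers, then $w_k$ is strictly decreasing [increasing] near $t$.
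\end{enumerate}
Fix $A'$ with $\det A'<0$ and no vanishing $2\times2$ minor, so close to $A$ that (R) holds for every numbering of the species, and also for the transposes.

We claim that in some row or column of $B=(B_{kl}):=A'^{-1}$ the two off-diagonal entries have the same sign. Otherwise, for $\{j,k,l\}=\{1,2,3\}$, the signs of $B_{kl},B_{kj},B_{lj},B_{lk}$ alternate, so $B_{kl}B_{lk}<0$. Two of the three numbers $1-a'_{kl}a'_{lk}$ have the same sign, say those whose pairs contain $j$. The Schur complement of the entry $a'_{jj}$ is the inverse of the $\{k,l\}$ block of $B$. Its diagonal entries thus have positive product and its off-diagonal entries have negative product. So its determinant $\det A'$ is positive, a contradiction.

After transposing and renumbering, we may assume that $B_{21}B_{31}>0$. The differences $\Delta_k:=\lambda_k-\lambda_1$, $k=2,3$, are linear functions of $(w_2,w_3)$ alone. The matrix of this dependence is the Schur complement of $a'_{11}$ with its rows positively rescaled, so it has negative determinant. Also $\Delta_2=\Delta_3=-1$ at $(w_2,w_3)=(B_{21},B_{31})$. After rescaling $w_2$ and $w_3$ by positive constants we therefore have
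\[
\Delta_2-\Delta_3=\kappa(w_2-w_3),\qquad\Delta_2=\Delta_3=\gamma w_2\ \text{ when }w_2=w_3 .
\]
The determinant is $\kappa\gamma$, so $\kappa\gamma<0$. Reversing time and changing the signs of all $\lambda_k$ preserves (R), so we may assume that $\kappa>0>\gamma$. Then
\[
\ell:=\frac{\Delta_2+\Delta_3}{2\gamma}=(1-s)w_2+sw_3
\]
for some real $s$.

Put $\underline w:=\min\{w_2,w_3\}$ and $\overline w:=\max\{w_2,w_3\}$. If $\ell\ge0$, the smaller of $\lambda_2,\lambda_3$ is the smallest of all three. Since $\kappa>0$, its index is that of the smaller of $w_2,w_3$. The case $\ell\le0$ is symmetric. By (R),
\begin{equation}\label{eq:rule}
\begin{aligned}
&\underline w\text{ is strictly increasing near every time at which }\ell\ge0,\\
&\overline w\text{ is strictly decreasing near every time at which }\ell\le0 .
\end{aligned}
\end{equation}
In particular, $\ell<0$ when $\underline w$ attains its maximum, and $\ell>0$ when $\overline w$ attains its minimum.

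\emph{The case $0<s<1$.} Here $\underline w\le\ell\le\overline w$, so $\underline w<0<\overline w$ at all times. Replacing $w$ by $-w$ if necessary, we have $w_2>0>w_3$ at all times. The function $\min\{(1-s)w_2,\,-sw_3\}$ equals $-s\underline w$ when $\ell\ge0$, and $(1-s)\overline w$ when $\ell\le0$. By \eqref{eq:rule} it is strictly decreasing, which contradicts periodicity.

\emph{The case $s\ge1$.} Put $\delta:=w_2-w_3$. At a zero of $\ell$ the nonnegative function $\overline w-\underline w$ is strictly decreasing, so $\delta\ne0$. Moreover $(w_2,w_3)=(s\delta,(s-1)\delta)$ there. By \eqref{eq:rule}, $\ell$ is strictly increasing near that zero if $\delta>0$, and strictly decreasing if $\delta<0$. Let $(t_0,t_1)$ be a maximal interval on which $\ell>0$. Then $\delta(t_0)>0>\delta(t_1)$, and so
\[
\underline w(t_0)=(s-1)\delta(t_0)\ge0>s\delta(t_1)=\underline w(t_1).
\]
This contradicts \eqref{eq:rule}.

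The case $s\le0$ follows on interchanging the indices $2$ and $3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

(i) Suppose that $x$ and $x'$ are positive solutions with a common period. Then $\eta:=\log x-\log x'$ is a periodic solution of \eqref{eq:lin}, where $X_{jj}$ is the logarithmic mean of $x_j$ and $x_j'$. By Proposition~\ref{prop:saddle}, $x=x'$.

Next, deform $X$ linearly to $\Id$. By Proposition~\ref{prop:saddle}, $\det(\Id-M)$ does not vanish during the deformation. For $X=\Id$ it is negative, since $1-e^{-\lambda t}$ has the sign of $\lambda$ for real $\lambda$ and $t>0$, non-real eigenvalues of $A$ come in conjugate pairs, and $\det A<0$. Hence $(1-\mu_1)(1-\mu_2)<0$. Together with $\mu_1\mu_2>0$, this shows that the two multipliers are real, positive and on opposite sides of $1$.

(ii) If $l\ne0$ and $l^\top A=0$, then $l\cdot\eta$ is constant along solutions of \eqref{eq:lin}. So $1$ is a multiplier, and it is not $\mu_3$.

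(iii) This is a periodic version of the area argument in \cite{vdDZ}. Suppose that all cycle products are $\le1$. Let $c_i$ be the maximum of the products $a_{ii_1}a_{i_1i_2}\cdots a_{i_{k-1}i_k}$ over all walks starting at $i$, the empty product being $1$. The maximum exists, because deleting a cycle from a walk does not decrease the product. Clearly $a_{ij}c_j\le c_i$.

The adjoint equation $\dot n=XA^\top n$ has a positive solution that is multiplied by $\mu_3^{-1}$ over one period. For this solution
\[
\frac{\mathrm d}{\mathrm dt}(c\cdot n)=\sum_jx_j\sum_ia_{ij}c_jn_i\le(\operatorname{tr}X)\,(c\cdot n).
\]
By Liouville's formula, $\mu_3^{-1}\le\exp\int\operatorname{tr}X\,\mathrm dt=(\mu_1\mu_2\mu_3)^{-1}$. So $\mu_1\mu_2\le1$. If all cycle products are $\ge1$, take minima instead of maxima, and the inequalities reverse.

Finally, H3 implies universality by Theorem~\ref{thm:A}. Conversely, let $(A,r)$ be universal, and approximate $F=2\,\Id$ and $F=\frac12\Id$ in $C^1$ on a small disc centred at $0$. One forcing gives a positive periodic solution with both tangential multipliers near $2$, and another gives one with both near $\frac12$. This excludes each of the hypotheses in (i), (ii) and (iii), so H3 holds. \qed

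\medskip
In the seasonal succession model of \cite{HZ,NWX}, the term $Ax$ in \eqref{eq:LV} is switched off during the bad season. The function $\eta$ in the proof of (i) is then constant during that season, and deleting the bad seasons from the time axis leaves an equation of the form \eqref{eq:lin}. So part (i) of Theorem~\ref{thm:B} holds for that model too: when $\det A<0$ it has at most one positive periodic solution, and that solution is a saddle.

\end{document}
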